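\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vd}{\,\mathrm{d}}
\newcommand{\dD}{\mathrm{D}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\uA}{\mathrm{A}}
\newcommand{\uC}{\mathrm{C}}
\newcommand{\uE}{\mathrm{E}}
\newcommand{\uF}{\mathrm{F}}
\newcommand{\uP}{\mathrm{P}}
\newcommand{\uU}{\mathrm{U}}
\newcommand{\uV}{\mathrm{V}}
\newcommand{\uW}{\mathrm{W}}
\newcommand{\uX}{\mathrm{X}}
\newcommand{\ys}{y^\sharp}
\newcommand{\eps}{\epsilon}
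\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{The exact regularity of the Itô map:\\ an approach through finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a differential equation in a Banach space, driven by a $p$-rough path with $p\geq1$ arbitrary, whose vector field has Hölder--Zygmund regularity $\gamma>p$. We prove that the Itô map has regularity $\gamma-p+1$, endpoint included, jointly in the starting point, the vector field and the rough path. This is exact: every function of that class on $\RR^n$ occurs as a component of a flow. For $\gamma=p$, the Itô map is Hölder continuous with an exponent which decays exponentially in time, and this decay does occur.
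\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The theory of T.~Lyons \cite{lyons,FV,FH} gives a pathwise meaning to the rough differential equation
\begin{equation}\label{eq:rde}
y_t=a+\int_0^t f(y_s)\vd\bx_s,
\end{equation}
in which the driver $\bx$ is a path of finite $p$-variation together with its iterated integrals. When the solution is unique, $(a,f,\bx)\mapsto y$ is the \emph{Itô map}. Malliavin calculus and small noise expansions are built on its derivatives. We determine how many derivatives it has.

Regularity is measured in the Hölder--Zygmund scale $\Lambda^\tau$. If $\tau$ is not an integer, $\Lambda^\tau$ is the usual class of maps with $\lfloor\tau\rfloor$ Fréchet derivatives, the last one being $(\tau-\lfloor\tau\rfloor)$-Hölder continuous. If $\tau$ is an integer, it is slightly larger than the class $\mathrm{Lip}(\tau)=\cC^{\tau-1,1}$ which is customary in the subject. Throughout, $f$ is of class $\Lambda^\gamma$ and
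\begin{equation*}
N:=\lfloor p\rfloor,\qquad \sigma:=\gamma-p+1.
\end{equation*}

In these terms, the closest earlier results are the following.
\begin{itemize}[label={$\star$},leftmargin=1.2em,itemsep=2pt]
\item For $\gamma>p$, the Itô map is locally Lipschitz continuous \cite[Chapter~10]{FV}. Lipschitz estimates in Banach spaces are obtained through flows by I.~Bailleul \cite{bailleul-flows} and by A.~Brault and A.~Lejay \cite{BL}, and through controlled paths of any order by H.~Boedihardjo and X.~Geng \cite{BG}.

\item In finite dimension and for every $p$, P.~Friz and N.~Victoir \cite[Theorem~11.6]{FV} prove that it is of class $\cC^k$ for the integers $k<\sigma$, with respect to the starting point and to translations of $\bx$ by paths of complementary Young regularity. Fréchet differentiability in the driver is due to X.-D.~Li and T.~Lyons \cite{LL} for $p<2$, and to I.~Bailleul \cite{bailleul} for $2\leq p<3$ and drivers controlled by a fixed rough path.

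\item L.~Coutin and A.~Lejay \cite[Theorems~2 and~3]{CL} treat $p<3$ in Banach spaces, through an ``Omega lemma'' for the map $y\mapsto f(y)$. They obtain every order \emph{strictly below} $\sigma$, provided that $\gamma=k+\alpha$ with $k\geq N$ an integer and $p-N<\alpha\leq1$.\footnote{In their notation, we read the condition $1+\kappa\gamma>p$ printed in their Theorem~3 as $2+\kappa\gamma>p$, which is what the rough integral requires.} For $p\geq2$, the driver is again controlled by a fixed rough path.

\item For $f\in\mathrm{Lip}(p)$ in finite dimension, uniqueness is due to A.\,M.~Davie \cite{davie} when $p<3$; see \cite[Chapter~10]{FV} for all $p$. Davie also shows that it may fail when $1<\gamma<p<3$.

\item Rough paths do not form a vector space. Ways of deforming them are studied by Z.~Qian and J.~Tudor \cite{QT} and by M.~Geller and T.~Lyons \cite{GL}.
\end{itemize}

Our results hold for every $p\geq1$. The positive ones hold in arbitrary Banach spaces, and the rough paths need not be geometric when $p<3$.
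\begin{itemize}[label={$\star$},leftmargin=1.2em,itemsep=2pt]
\item For every $\gamma>p$, the Itô map is of class $\Lambda^{\sigma}$ (Theorem~\ref{thm:main}): it sends any $\Lambda^\sigma$ family of data $(a,f,\bx)$ to a $\Lambda^\sigma$ family of solutions. Compared with \cite{CL}, the endpoint is reached, the conditions $p<3$ and $\alpha>p-N$ disappear, and the rough path itself may vary. For instance, if $p=5/2$ and $\gamma=13/4$, then \cite{CL} gives the orders below $3/2$, while we obtain $7/4$.

\item The class $\Lambda^\sigma$ is exact (Theorem~\ref{thm:onto}). There is one planar rough path for which every function in $\Lambda^\sigma(\RR^n)$ is a component of the flow of a vector field in $\Lambda^\gamma$.

\item For $\gamma=p$, existence and uniqueness hold and the solution at time $t$ is Hölder continuous in the data, with an exponent of the form $e^{-Ct}$ for a Hölder driver (Theorem~\ref{thm:critical}). For $f\in\mathrm{Lip}(p)$ and $p<3$, such a modulus can be extracted from Davie's proof. When $p$ is an integer, the larger class $\Lambda^p$ needs a further cancellation. We show that the exponential decay occurs and that uniqueness fails below $\Lambda^p$, for every $p$ (Theorem~\ref{thm:decay}).

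\item Assuming classical derivatives does not improve the exponent, nor does it remove the Zygmund class. For instance, if $p=2$ and $f\in\cC^2_b$, the flow may fail to be locally Lipschitz continuous (Proposition~\ref{prop:integer}).
\end{itemize}

In \cite{CL}, composition with $f$ and integration are estimated one after the other, which is where the endpoint is lost. We estimate them together. A finite difference of step $h$ in the parameter is bounded by the expansion of order $N$ on the time intervals where the driver moves by less than $|h|$, and by the expansion of order $N-1$ on the longer ones. Both contributions are geometric series, dominated by the intervals where the driver moves by about $|h|$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notations}

The letters $\uU,\uV,\uW,\uE,\uF$ denote Banach spaces. Tensor products carry the projective norm. We assume $\gamma\geq p\geq1$ unless otherwise stated, and we set
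\begin{equation*}
\eta:=(N+1-p)/2\in(0,1/2].
\end{equation*}

Let $\Delta_hg(x):=g(x+h)-g(x)$. For $\tau>0$, a convex set $B\subset\uE$ and $g:B\to\uF$, let
\begin{equation*}
\norm{g}_{\Lambda^\tau(B)}:=\sup_B|g|+\sup_{x,\,x+mh\in B,\ h\neq0}\frac{|\Delta_h^mg(x)|}{|h|^\tau},\qquad m=\lfloor\tau\rfloor+1.
\end{equation*}
With $B=\uE$, this defines the Banach space $\Lambda^\tau(\uE,\uF)$. For $g$ defined on $\uE$, we write $\norm{g}_{\Lambda^\tau}\lesssim M$ if $\norm{g}_{\Lambda^\tau(B)}\leq C_BM$ for every ball $B$.

A \emph{control} is a continuous, super-additive function $\omega_{s,t}\geq0$ of $0\leq s\leq t\leq T$ which vanishes on the diagonal. After dividing it by a constant, we assume $\omega_{0,T}\leq1$. We write $\omega_J$ for $\omega_{s,t}$ if $J=[s,t]$. Let $\uA_q(\uF)$ be the Banach space of families $(A_{s,t})_{s\leq t}$ in $\uF$ with $|A_{s,t}|\leq C\omega_{s,t}^{1/q}$, the norm $\norm{A}_q$ being the best constant. The space $\uC_p(\uV)$ consists of the paths whose increments $y_{s,t}:=y_t-y_s$ are in $\uA_p(\uV)$, with norm $|y_0|+\norm{y}_p$.

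In the truncated tensor algebra $\bigoplus_{k=0}^N\uU^{\otimes k}$, let $\fg$ be the closed Lie algebra generated by $\uU$ if $N\geq3$, and $\fg:=\bigoplus_{k=1}^N\uU^{\otimes k}$ if $N\leq2$. The dilation $\fd_\eps$ multiplies the level $k$ by $\eps^k$. A \emph{rough path} is a family $\bx_{s,t}\in\exp\fg$ such that $\bx_{r,t}=\bx_{r,s}\otimes\bx_{s,t}$ and $\bx^k\in\uA_{p/k}(\uU^{\otimes k})$ for $1\leq k\leq N$. The \emph{data} of \eqref{eq:rde} are the points $\sd=(a,f,\bx)$ of the Banach space
\begin{equation*}
\uX_\gamma:=\uV\times\Lambda^\gamma(\uV,L(\uU,\uV))\times\prod_{k=1}^N\uA_{p/k}(\uU^{\otimes k})
\end{equation*}
for which $\bx$ is a rough path. The regularity of a family of data is its regularity as a map into~$\uX_\gamma$.

Define $f_k:\uV\to L(\uU^{\otimes k},\uV)$ for $k\leq N$ by $f_1:=f$ and $f_{k+1}(y)(e\otimes w):=(\dD f_k(y)\cdot f(y)e)w$. Let $\phi^n(y,\bg):=\sum_{k=1}^nf_k(y)\bg^k$, with $\phi^0=0$. To a path $y$ we attach the two remainders
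\begin{equation*}
\ys_{s,t}:=y_{s,t}-\phi^{N-1}(y_s,\bx_{s,t})
\quad\text{and}\quad
R_{s,t}:=y_{s,t}-\phi^{N}(y_s,\bx_{s,t}).
\end{equation*}
Following Davie \cite{davie}, a continuous path $y$ is a \emph{solution} of \eqref{eq:rde} if $y_0=a$ and $\sup\{|R_{s,t}|:\omega_{s,t}\leq\ell\}=o(\ell)$ as $\ell\to0$. Solutions in the sense of Lyons or of controlled paths have this property.

In Sections~\ref{sec:defect} to~\ref{sec:omega}, constants depend only on the exponents and on an upper bound for the norms of the data. They do not depend on $\omega$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A chain rule for finite differences}

We recall some classical facts \cite{krantz,triebel}, whose proofs do not depend on the target Banach space. Let $B$ be $\RR^n$, a Euclidean ball or a compact interval. Fix an integer $m>\tau$ and $L>1$. Each of the following is equivalent to $\norm{g}_{\Lambda^\tau(B)}<\infty$, with comparable constants.
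\begin{enumerate}[label=(Z\arabic*),noitemsep]
\item $g$ is bounded and $|\Delta^m_hg|\leq C|h|^\tau$.
\item With $\tau=k+\alpha$, $0<\alpha\leq1$, the map $g$ has bounded continuous derivatives up to order $k$, and $\dD^kg$ is of class $\Lambda^\alpha$.
\item $g=\sum_{j\geq0}g_j$ with $g_j$ smooth and $|\dD^ig_j|\leq CL^{j(i-\tau)}$ for $0\leq i\leq m$.
\end{enumerate}
These classes decrease as $\tau$ increases. They are stable under bounded bilinear products and under composition on the right with smooth maps. A map of class $\Lambda^1$ has modulus of continuity $Cz\log(2+1/z)$.

On a Banach space, we apply these facts to the maps $t\mapsto g(x+\sum t_ih_i)$, with a bounded number of directions $|h_i|\leq1$. The directional derivatives up to order $k$ are then bounded multilinear maps which are uniformly continuous in $x$ in operator norm. Hence they are Fréchet derivatives, and (Z1) and (Z2) remain valid, up to shrinking the ball (see also \cite{rainer}). By restriction to lines, we also see that the evaluation $(f,y)\mapsto\dD^if(y)$ is of class $\Lambda^{\gamma-i}$ on bounded subsets of $\Lambda^\gamma\times\uV$, for $i<\gamma$.

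The first lemma is a higher order version of \cite[Lemma~1]{CL}.

\begin{lemma}\label{lem:incr}
Let $\norm{G}_{\Lambda^\tau}\lesssim1$, $0<\theta<\min\{1,\tau\}$ and $0\leq\eps\leq1$. Then $G_\eps(x,w):=G(x+\eps w)-G(x)$ satisfies $\norm{G_\eps}_{\Lambda^{\tau-\theta}}\lesssim\eps^\theta$.
\end{lemma}

\begin{proof}
Along a line $(x+\lambda x',w+\lambda w')$, only the map $t\mapsto G(x+t_1x'+t_2w+t_3w')$ is involved. Decompose it by (Z3) with $L=2$. The contribution of the $j$-th piece has an $i$-th derivative in $\lambda$ bounded by $C2^{j(i-\tau)}\min\{1,2^j\eps\}\leq C\eps^\theta2^{j(i-\tau+\theta)}$. We conclude by (Z3).
\end{proof}

For a curve $u:[0,1]\to\uE$, an integer $m$, and $\lambda,\lambda+mh\in[0,1]$, we set
\begin{equation*}
\cN(g,u):=\Delta^m_h(g\circ u)(\lambda)-\dD g(u(\lambda))\,\Delta_h^mu(\lambda).
\end{equation*}
This is linear in $g$, and the definition gives
\begin{equation}\label{eq:cocycle}
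\cN(g\circ Q,u)=\cN(g,Q\circ u)+\dD g(Q(u(\lambda)))\,\cN(Q,u).
\end{equation}
The next lemma is an elementary form of the paralinearization of J.-M.~Bony \cite{bony}. Its point is that $u$ may be less regular than $g$.

\begin{lemma}\label{lem:chain}
Let $1<\tau<m$ and $\norm{g}_{\Lambda^\tau}\lesssim M$. Let $u$ be Lipschitz continuous and of class $\Lambda^{\tau'}$ for some $\tau'>\tau-1$. Then $|\cN(g,u)|\leq CM|h|^\tau$, where $C$ depends on $u$ only through these two norms.
\end{lemma}

\begin{proof}
If $\tau<2$, take $\tau'=1$ and let $P$ be the constant $u(\lambda)$. Otherwise, lower $\tau'$ to a non-integer in $(\tau-1,\tau)$ and let $P$ be the Taylor polynomial of $u$ at $\lambda$ of degree $\lfloor\tau'\rfloor$. In both cases, $\dD g$ is $(\tau-\tau')$-Hölder continuous, and between $\lambda$ and $\lambda+mh$ we have $|u-P|\leq C|h|^{\tau'}$ and $|u-u(\lambda)|\leq C|h|$. On this interval, therefore,
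\begin{equation*}
g\circ u=g\circ P+\dD g(u(\lambda))(u-P)+O(M|h|^\tau).
\end{equation*}
Apply $\Delta_h^m$, which annihilates $P$. The map $g\circ P$ is the composition of a finite dimensional restriction of $g$ with a smooth curve, so that $|\Delta^m_h(g\circ P)|\leq CM|h|^\tau$.
\end{proof}

It follows that
\begin{equation}\label{eq:comp}
\norm{g}_{\Lambda^\tau}\lesssim M,\quad\norm{Q}_{\Lambda^{\tau''}}\lesssim1,\quad\tau''\geq\tau,\quad\tau''>1
\quad\Longrightarrow\quad\norm{g\circ Q}_{\Lambda^\tau}\lesssim M.
\end{equation}
Indeed, for $\tau>1$ this is Lemma~\ref{lem:chain} along lines. For $\tau<1$, it holds because $Q$ is Lipschitz continuous. For $\tau=1$, we have $\Delta_h^2Q=O(|h|^{1+\beta})$ for some $\beta>0$, and $g$ is $1/(1+\beta)$-Hölder continuous.

When $\tau=1$, the derivative has to be replaced by a difference quotient. Given $0<\delta\leq\eps\leq1$, we set
\begin{equation*}
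\nabla_\eps g(q,q'):=\frac{\delta}{\eps}\Big(g\Big(q+\frac{\eps}{\delta}(q'-q)\Big)-g(q)\Big),
\quad\text{so that}\quad\nabla_\delta g(q,q')=g(q')-g(q).
\end{equation*}

\begin{lemma}\label{lem:quot}
Let $0\leq\beta<1$ and $\norm{g}_{\Lambda^{1+\beta}}\lesssim M$. Let $q$ stay in a bounded set and $|q'-q|\leq C\delta$. Then $|\nabla_\eps g(q,q')-\nabla_{\eps'}g(q,q')|\leq C'M\delta\eps^\beta$ for $\max\{\delta,\eps/2\}\leq\eps'\leq\eps$. If $\beta>0$, this holds for all $\eps'\in[\delta,\eps]$.
\end{lemma}

\begin{proof}
Decompose $z\mapsto g(q+z(q'-q)/\delta)$ on $[0,1]$ by (Z3). The $j$-th piece contributes at most $CM\delta\min\{\eps2^{j(1-\beta)},\eps^{-1}2^{-j(1+\beta)}\}$, and we sum over $j$. The second claim follows by summing a geometric series.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The defect of the Euler scheme}\label{sec:defect}

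The only algebraic fact that we need is the following standard identity.

\begin{lemma}\label{lem:alg}
For $\bg\in\exp\fg$, $k,l\geq1$ with $k+l\leq N$, and $w\in\uU^{\otimes k}$,
\begin{equation*}
f_{k+l}(y)(\bg^l\otimes w)=\sum_{i\geq1}\frac1{i!}\sum_{\substack{l_1+\dots+l_i=l\\ l_1,\dots,l_i\geq1}}\dD^if_k(y)\big(f_{l_1}(y)\bg^{l_1},\dots,f_{l_i}(y)\bg^{l_i}\big)w.
\end{equation*}
\end{lemma}

\begin{proof}
For $l=1$ this is the definition of $f_{k+1}$, which settles $N\leq2$. Let $N\geq3$. Only the derivatives of $f$ at $y$ of order less than $N$ appear, so we may assume that $f$ is a polynomial. By Chow's theorem and density, we may assume that $\bg$ is the signature of a piecewise linear path $x$ on $[0,1]$. Let $y^\eps$ solve $\vd y^\eps=\eps f(y^\eps)\vd x$ from $y$. Iterating the equation shows that the left-hand side is the coefficient of $\eps^l$ in $f_k(y_1^\eps)w$, and that $y^\eps_1$ has the expansion $y+\sum_j\eps^jf_j(y)\bg^j$. Inserting this expansion in the Taylor formula for $f_k$ gives the right-hand side.
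\end{proof}

Fix $\eps\in(0,1]$. For $u=(f,y,\rho,\xi,\zeta)$ in the Banach space $\Lambda^\gamma\times\uV\times\uV\times\fg\times\fg$, we set
\begin{gather*}
\bg:=\fd_\eps e^\xi,\qquad\bh:=\fd_\eps e^\zeta,\qquad Y:=y+\phi^{N-1}(y,\bg)+\eps^N\rho,\\
\Psi^n(u):=\phi^n(y,\bg)+\phi^n(Y,\bh)-\phi^n(y,\bg\otimes\bh)\quad\text{for }n\in\{N-1,N\}.
\end{gather*}
The dependence on $\eps$ is left implicit. Let $H(f,y,X):=f_N(y)X$ for $X\in\uU^{\otimes N}$. The domain of $H$ is given the norm $\norm{f}_{\Lambda^\gamma(\uV)}+|y|+\eps^{-N}|X|$. Then
\begin{equation}\label{eq:split}
\Psi^N=\Psi^{N-1}+H\circ Q^1+H\circ Q^2-H\circ Q^3,
\end{equation}
where $Q^1(u):=(f,y,\bg^N)$, $Q^2(u):=(f,Y,\bh^N)$ and $Q^3(u):=(f,y,(\bg\otimes\bh)^N)$.

\begin{proposition}\label{prop:defect}
For $0<\kappa\leq\eta$, uniformly in $\eps\in(0,1]$,
\begin{align*}
\norm{\Psi^N}_{\Lambda^{\sigma-\kappa}}&\lesssim\eps^{p+\kappa},&
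\norm{\Psi^{N-1}}_{\Lambda^{\sigma+1-\eta}}&\lesssim\eps^{p-1+\eta},\\
\norm{H}_{\Lambda^{\sigma+p-N}}&\lesssim\eps^N,&
\norm{Q^i}_{\Lambda^{\sigma+1-\eta}}&\lesssim1.
\end{align*}
\end{proposition}

\begin{proof}
For $i+k\leq N$, the map $(f,y)\mapsto\dD^if_k(y)$ is a polynomial in $f(y),\dots,\dD^{i+k-1}f(y)$. It is thus of class $\Lambda^{\gamma+1-i-k}$ on bounded sets. This gives the bound on $H$. It also shows that $Y=y+\eps v$ with $\norm{v}_{\Lambda^{\gamma-N+2}}\lesssim1$, whence the bound on $Q^i$.

Let $n\in\{N-1,N\}$. Expanding $\bg\otimes\bh$, we get
\begin{equation*}
\Psi^n(u)=\sum_{k=1}^n\Big(f_k(y+\eps v)\bh^k-\sum_{l=0}^{n-k}f_{k+l}(y)(\bg^l\otimes\bh^k)\Big).
\end{equation*}
Now $\eps v=\sum_{l<N}\eps^lf_l(y)(e^\xi)^l+\eps^N\rho$. By Lemma~\ref{lem:alg}, the inner sum consists exactly of the terms of degree at most $n$ in $\eps$ of $\sum_{i\leq n-k}\dD^if_k(y)(\eps v)^{\otimes i}\bh^k/i!$. The Taylor formula then yields
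\begin{multline*}
\Psi^n(u)=\eps^{n+1}P(u)\\
+\sum_{k=1}^n\frac{\eps^n}{(n-k)!}\int_0^1\big(\dD^{n-k}f_k(y+z\eps v)-\dD^{n-k}f_k(y)\big)v^{\otimes(n-k)}(e^\zeta)^k\,\nu_{n-k}(\mathrm{d}z).
\end{multline*}
Here $\nu_0$ is the Dirac mass at $1$, $\nu_j(\mathrm{d}z)=j(1-z)^{j-1}\vd z$, and $P$ is a polynomial in $\eps,\rho,\xi,\zeta$, the $f_l(y)$ with $l<N$ and the $\dD^if_k(y)$ with $i+k\leq n$. Thus $\norm{P}_{\Lambda^{\gamma+1-n}}\lesssim1$. Lemma~\ref{lem:incr} and \eqref{eq:comp} give $\norm{\Psi^n}_{\Lambda^{\gamma+1-n-\theta}}\lesssim\eps^{n+\theta}$ for $0<\theta<1$. We take $\theta=p-N+\kappa$ if $n=N$, and $\theta=p-N+\eta$ if $n=N-1$.
\end{proof}

Write $\partial A_{r,s,t}:=A_{r,t}-A_{r,s}-A_{s,t}$. Given data, a path $y$ and $r\leq s\leq t$, let
\begin{equation}\label{eq:u}
u:=\big(f,\ y_r,\ \eps^{-N}\ys_{r,s},\ \log\fd_{1/\eps}\bx_{r,s},\ \log\fd_{1/\eps}\bx_{s,t}\big)
\quad\text{and}\quad q_{s,t}:=(f,y_s,\bx^N_{s,t}).
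\end{equation}
At this point $u$ we have $Y=y_s$. Hence $Q^1(u)=q_{r,s}$, $Q^2(u)=q_{s,t}$, $Q^3(u)=q_{r,t}$, and
\begin{equation}\label{eq:partial}
\partial R_{r,s,t}=\Psi^N(u),\qquad\partial\ys_{r,s,t}=\Psi^{N-1}(u),\qquad\ys_{s,t}=R_{s,t}+H(q_{s,t}).
\end{equation}

We sum these identities by bisection, as in \cite{davie}. A \emph{scale} is a number $\eps=2^{-j/p}$ with $j\geq0$ an integer. The next smaller one is $\eps_-:=2^{-1/p}\eps$. Given an interval $J$, which is $[0,T]$ unless specified, we set
\begin{equation*}
[A]_\eps:=\eps^{-p}\sup\{|A_{s,t}|:[s,t]\subset J,\ \omega_{s,t}\leq\eps^p\}.
\end{equation*}
An \emph{$\eps$-triple} is a triple $r\leq s\leq t$ in $J$ with $\omega_{r,t}\leq\eps^p$ and $\omega_{r,s},\omega_{s,t}\leq\eps^p/2$. Every $[r,t]\subset J$ with $\omega_{r,t}\leq\eps^p$ contains such a point $s$. Therefore
\begin{equation}\label{eq:sew}
[A]_\eps\leq[A]_{\eps_-}+\eps^{-p}\sup_{\eps\text{-triples}}|\partial A_{r,s,t}|.
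\end{equation}

\begin{lemma}\label{lem:apriori}
There is a constant $C_0$ such that every solution satisfies $[R]_\eps\leq C_0\eps^\eta$ for all scales $\eps$. For every scale $\mu<1$, there is a continuous path from $a$ which satisfies this inequality for all scales $\eps\geq\mu$.
\end{lemma}

\begin{proof}
If $[R]_{\eps_-}\leq M$, the point $u$ attached to an $\eps$-triple is bounded, except perhaps for its component $y_r$. This component does not matter, as the norm of $f$ is invariant under translations. By Proposition~\ref{prop:defect} and \eqref{eq:sew},
\begin{equation}\label{eq:rec}
[R]_\eps\leq[R]_{\eps_-}+C_M\eps^\eta.
\end{equation}
Starting from a scale where $[R]\leq1/2$, we may iterate \eqref{eq:rec} with $M=1$ up to a fixed small scale. A bounded number of further steps, with successive values of $M$, leads to $\eps=1$. For a solution, $[R]_\eps\to0$, and we let the starting scale tend to $0$.

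For the second claim, take a partition with $\omega_{t_i,t_{i+1}}=2\mu^p$, the last value being possibly smaller. Set $y_t:=y_{t_i}+\phi^N(y_{t_i},\bx_{t_i,t})$ on $[t_i,t_{i+1}]$. For $s\leq t$ in this interval, $R_{s,t}=-\partial R_{t_i,s,t}=O(\mu^{p+\eta})$. An interval with $\omega_{s,t}\leq\mu^p$ has at most one $t_i$ in its interior. One more use of \eqref{eq:partial} gives $[R]_\mu\leq C\mu^\eta$, and we iterate \eqref{eq:rec} from $\mu$.
\end{proof}

A path as in the second claim is called a \emph{$\mu$-solution}. It is bounded, and so are the points \eqref{eq:u} attached to its $\eps$-triples, for $\eps\geq\mu$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Itô map at the critical regularity}

In this section $\gamma=p$, so that $\sigma=1$. We follow the outline of Davie's uniqueness proof. For an integer $p$ and $f\in\Lambda^p$, a direct estimate of the defect would lose two logarithms, which is too much for uniqueness. Step~II below saves one of them.

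\begin{proposition}\label{prop:osgood}
There are $c,\delta_*>0$ with the following property. Let $\delta\leq\delta_*$ be a scale. Let $y,y'$ be $\mu$-solutions for data $\sd,\sd'$, with $\mu\leq\delta^{1/\eta}$ and $\norm{\sd'-\sd}\leq\delta$. If $|y'-y|\leq\delta$ on an interval $J$ with $\omega_J\leq c/\log(1/\delta)$, then $|y'_{s,t}-y_{s,t}|<\delta-\delta_-$ for $[s,t]\subset J$.
\end{proposition}

\begin{proof}
We write $\Delta$ for the difference between primed and unprimed quantities, and $\ell:=\log(1/\delta)$. Let $c\leq1$ be chosen later. Let $\underline\eps$ be the largest scale not exceeding $\delta^{1/\eta}$, and $\overline\eps$ the smallest scale with $\overline\eps^p\geq c/\ell$. For small $\delta$ we have $\underline\eps\leq\delta\leq\overline\eps$. Set
\begin{equation*}
M:=\delta\ell+\max_{\underline\eps\leq\eps\leq\overline\eps}[\Delta R]_\eps.
\end{equation*}
For $\eps$ in this range and $\omega_{s,t}\leq\eps^p$, the modulus of continuity of $H$ gives $|\Delta H(q_{s,t})|\leq C\eps^N\delta\ell$. Hence $|\Delta\ys_{s,t}|\leq C\eps^NM$, and $|u'-u|\leq CM$ for every $\eps$-triple.

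\smallskip\noindent I) \emph{The scales $\eps\leq\delta$.} We have $[\Delta R]_{\underline\eps}\leq C\delta$ and $|\Psi^N(u')-\Psi^N(u)|\leq C\eps^{p+\eta}M^{1-\eta}$. By \eqref{eq:sew},
\begin{equation}\label{eq:fine0}
[\Delta R]_\eps\leq C\delta^\eta M^{1-\eta}\quad\text{for }\underline\eps\leq\eps\leq\delta.
\end{equation}

\smallskip\noindent II) \emph{The scales $\eps>\delta$.} Set $A^\eps_{s,t}:=\Delta\ys_{s,t}-\nabla_\eps H(q_{s,t},q'_{s,t})$, so that $A^\delta=\Delta R$. There are at most $C\ell$ scales above $\delta$. Lemma~\ref{lem:quot} with $\beta=p-N$ gives
\begin{equation}\label{eq:corr0}
[A^\eps-A^{\eps_-}]_{\eps_-}\leq C\delta\quad\text{and}\quad[A^\eps-\Delta R]_\eps\leq C\delta\ell.
\end{equation}
Fix an $\eps$-triple. Let $\tilde u$ be $u'$ with its component $\rho$ replaced by that of $u$, so that $|\tilde u-u|\leq C\delta$. Passing from $u'$ to $\tilde u$ only moves $Y$, by at most $C\eps^NM$. This changes $\Psi^{N-1}$ by at most $C\eps^{N+1}M$ and $Q^i$ by at most $C\eps^NM$. Lemma~\ref{lem:quot} with $\beta=1-\eta$ then gives
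\begin{gather*}
\Psi^{N-1}(u')-\Psi^{N-1}(u)=\nabla_\eps\Psi^{N-1}(u,\tilde u)+O(\eps^p\delta+\eps^{N+1}M),\\
Q^i\Big(u+\frac\eps\delta(\tilde u-u)\Big)=Q^i(u)+\frac\eps\delta\big(Q^i(u')-Q^i(u)\big)+O\Big(\eps^{2-\eta}+\frac{\eps^{N+1}M}{\delta}\Big).
\end{gather*}
The two points compared in the last line are bounded. By the modulus of continuity of $H$,
\begin{equation*}
\big|\nabla_\eps(H\circ Q^i)(u,\tilde u)-\nabla_\eps H(Q^i(u),Q^i(u'))\big|\leq C\log(3/\eps)\big(\eps^{N+1-\eta}\delta+\eps^{2N}M\big).
\end{equation*}
As $2N\geq N+1=p+2\eta$, the identities \eqref{eq:split} and \eqref{eq:partial} yield
\begin{equation*}
\partial A^\eps_{r,s,t}=\nabla_\eps\Psi^N(u,\tilde u)+O\big(\eps^p(\delta+\eps^\eta M)\big).
\end{equation*}
Moreover, $|\nabla_\eps\Psi^N(u,\tilde u)|\leq C(\delta/\eps)\eps^{p+\eta}\eps^{1-\eta}=C\delta\eps^p$. With \eqref{eq:sew} and \eqref{eq:corr0},
\begin{equation}\label{eq:coarse0}
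[A^\eps]_\eps\leq[A^{\eps_-}]_{\eps_-}+C(\delta+\eps^\eta M).
\end{equation}

\smallskip\noindent III) Summing \eqref{eq:coarse0} and using \eqref{eq:fine0} and \eqref{eq:corr0}, we obtain $M\leq C(\delta\ell+\delta^\eta M^{1-\eta}+\overline\eps^\eta M)$. For small $\delta$, this forces $M\leq C\delta\ell$, with $C$ independent of $c$. The terms of $\phi^N$ are Lipschitz continuous, except for $H$ when $N=p$. Hence $|\Delta y_{s,t}|\leq C\delta(\overline\eps+\overline\eps^p\ell)\leq C\delta(\overline\eps+2c)$ on $J$. It remains to choose $c$, and then $\delta_*$, small enough.
\end{proof}

\begin{theorem}\label{thm:critical}
Let $p\geq1$. For all data in $\uX_p$, the equation \eqref{eq:rde} has a unique solution. On bounded sets of data,
\begin{equation}\label{eq:holder}
|y'_t-y_t|\leq C\norm{\sd'-\sd}_{\uX_p}^{\exp(-C\omega_{0,t})}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\delta_j:=2^{-j/p}$. Consider $\mu$-solutions with $\norm{\sd'-\sd}\leq\delta_n$ and $\mu\leq\delta_n^{1/\eta}$. Let $t_j$ be the first time at which $|y'-y|=\delta_j$. By Proposition~\ref{prop:osgood}, there are constants $c'>0$ and $j_0$ such that $\omega_{t_{j+1},t_j}\geq c'/j$ whenever $j_0\leq j<n$ and $t_j$ exists. By super-additivity, $|y_t'-y_t|\geq\delta_j$ implies $\omega_{0,t}\geq c'\log(n/j)$ for these $j$. As the paths are bounded,
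\begin{equation*}
|y'_t-y_t|\leq C\delta_n^{\exp(-\omega_{0,t}/c')}.
\end{equation*}
With $\sd'=\sd$, this shows that the $\mu$-solutions converge uniformly as $\mu\to0$. Their limit is a solution. A solution is a $\mu$-solution for every $\mu$, which gives \eqref{eq:holder} and uniqueness.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Omega lemma along a family of rough paths}\label{sec:omega}

We now assume $\gamma>p$, and we fix $\kappa:=\min\{\eta,(\sigma-1)/2\}$, so that $\sigma-\kappa>1$.

The next lemma takes the place of the implicit function theorem. Consider finitely many solutions, each with its own data. Let $\Delta$ denote a fixed linear combination of the quantities attached to them. For an interval $J$, let $S_J$ be the sum of $\sup_J|\Delta y|$ and of the norm $\norm{\Delta\ys}_{p/N}$ computed on $J$. It is finite by Lemma~\ref{lem:apriori}.

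\begin{lemma}\label{lem:absorb}
Assume that $|\Delta a|\leq C\Gamma$ and that, for all $J$, all scales $\eps$ and all $[s,t]\subset J$ with $\omega_{s,t}\leq\eps^p$,
\begin{align}
|\Delta(f_k(y_s)\bx^k_{s,t})|&\leq C\eps^k(\Gamma+|\Delta y_s|),\quad1\leq k\leq N,\label{eq:h1}\\
|\Delta R_{s,t}|&\leq C\eps^p(\Gamma+\eps^\kappa S_J).\label{eq:h2}
\end{align}
Then $\norm{\Delta y}_p+\norm{\Delta\ys}_{p/N}\leq C'\Gamma$.
\end{lemma}

\begin{proof}
Let $J=[t_0,t_1]$ with $\omega_J\leq\eps_*^p$. The assumptions give
\begin{equation*}
\sup_J|\Delta y|\leq|\Delta y_{t_0}|+C\eps_*(\Gamma+S_J)
\quad\text{and}\quad
S_J\leq C\big(\Gamma+\sup_J|\Delta y|+\eps_*^\kappa S_J\big).
\end{equation*}
For a small fixed scale $\eps_*$, we get $S_J\leq C(\Gamma+|\Delta y_{t_0}|)$. A bounded number of such intervals cover $[0,T]$. Hence $\sup|\Delta y|\leq C\Gamma$, and $S_J\leq C\Gamma$ for all such $J$. This bounds $\Delta y_{s,t}$ and $\Delta\ys_{s,t}$ as required when $\omega_{s,t}\leq\eps_*^p$. On longer intervals, the bound on $\sup|\Delta y|$ and \eqref{eq:h1} suffice.
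\end{proof}

As a first application, let $\Delta$ be the difference of two solutions and $\Gamma=\norm{\sd'-\sd}$. The inequality \eqref{eq:h1} is clear. As $\Psi^N$ has Lipschitz constant $C\eps^{p+\kappa}$ and $[\Delta R]_\eps\to0$, \eqref{eq:sew} gives \eqref{eq:h2}. We recover the Lipschitz estimate
\begin{equation}\label{eq:lip}
\norm{\Delta y}_p+\norm{\Delta\ys}_{p/N}\leq C\norm{\sd'-\sd}_{\uX_\gamma}.
\end{equation}

We turn to differences of higher order. Fix an integer $m>\sigma+1$.

\begin{proposition}[The Omega lemma at the endpoint]\label{prop:omega}
Let $\lambda\in[0,1]\mapsto\sd(\lambda)\in\uX_\gamma$ be a family of data of class $\Lambda^\sigma$. Assume that $\lambda\mapsto(y,\ys)\in\uC_p(\uV)\times\uA_{p/N}(\uV)$ is of class $\Lambda^{\tau'}$ for some $\tau'>\sigma-\eta$. Then \eqref{eq:h1} and \eqref{eq:h2} hold for $\Delta=\Delta_h^m$, taken at any $\lambda$, and $\Gamma=|h|^\sigma$. The constants depend only on the exponents and on the norms of the two families.
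\end{proposition}

\begin{proof}
For an $\eps$-triple, the points $u$ and $q$ in \eqref{eq:u} are now curves in $\lambda$. They are Lipschitz continuous by \eqref{eq:lip} and of class $\Lambda^{\min\{\tau',\sigma\}}$, uniformly in $\eps$ and in the triple. Thus Lemma~\ref{lem:chain} applies to them for every $\tau\in(1,\sigma+1-\eta]$. It also applies to $(f,y_s,\eps^{-k}\bx^k_{s,t})$ with $\tau=\sigma$, which gives \eqref{eq:h1}.

Since $\log$ is a polynomial, $|\Delta u|\leq C(|h|^\sigma+S_J)$. By \eqref{eq:partial} and Proposition~\ref{prop:defect},
\begin{equation}\label{eq:lin}
\partial\Delta R_{r,s,t}=\dD\Psi^N(u)\Delta u+\cN(\Psi^N,u),
\qquad|\dD\Psi^N(u)\Delta u|\leq C\eps^{p+\kappa}(|h|^\sigma+S_J).
\end{equation}
Let $\eps_0$ be the smallest scale such that $\eps_0\geq|h|$.

\smallskip\noindent I) \emph{The scales $\eps\leq\eps_0$.} Lemma~\ref{lem:chain} with $\tau=\sigma-\kappa$ gives $|\cN(\Psi^N,u)|\leq C\eps^{p+\kappa}|h|^{\sigma-\kappa}$. As $[\Delta R]_\eps\to0$, summing \eqref{eq:sew} yields
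\begin{equation}\label{eq:fine}
[\Delta R]_\eps\leq C\eps^\kappa(|h|^{\sigma-\kappa}+S_J).
\end{equation}
This is \eqref{eq:h2} for $\eps\leq\eps_0$.

\smallskip\noindent II) \emph{The scales $\eps\geq\eps_0$.} We correct the remainder by setting $A_{s,t}:=\Delta R_{s,t}+\cN(H,q_{s,t})$. This does not depend on $\eps$. Lemma~\ref{lem:chain} with $\tau=\sigma+p-N$ gives
\begin{equation}\label{eq:corr}
[A-\Delta R]_\eps\leq C\eps^{N-p}|h|^{\sigma+p-N}\leq C|h|^\sigma.
\end{equation}
Apply $\cN(\cdot,u)$ to \eqref{eq:split} and use \eqref{eq:cocycle}. The three terms $\cN(H,Q^i\circ u)$ cancel with those which come from the correction, and we are left with
\begin{equation*}
\partial A_{r,s,t}=\dD\Psi^N(u)\Delta u+\cN(\Psi^{N-1},u)+\sum_{i=1}^3\pm\,\dD H(Q^i(u))\,\cN(Q^i,u).
\end{equation*}
By Lemma~\ref{lem:chain} with $\tau=\sigma+1-\eta$, the terms after the first are bounded by $C(\eps^{p-1+\eta}+\eps^N)|h|^{\sigma+1-\eta}$. Since $N=p-1+2\eta$, \eqref{eq:sew} and \eqref{eq:lin} give
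\begin{equation*}
[A]_\eps\leq[A]_{\eps_-}+C\eps^\kappa(|h|^\sigma+S_J)+C|h|^\sigma(|h|/\eps)^{1-\eta}.
\end{equation*}
We sum over the scales above $\eps_0$. Both series are geometric. With \eqref{eq:fine} at $\eps_0$ and \eqref{eq:corr}, this proves \eqref{eq:h2}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\gamma>p\geq1$ and $\sigma=\gamma-p+1$. Let $\lambda\mapsto(a,f,\bx)\in\uX_\gamma$ be a family of data, defined on an open subset of a Banach space and locally of class $\Lambda^\sigma$. Then
\begin{equation*}
\lambda\mapsto(y,\ys)\in\uC_p(\uV)\times\uA_{p/N}(\uV)
\end{equation*}
is locally of class $\Lambda^\sigma$. For a family indexed by $[0,1]$, the $\Lambda^\sigma$ norm of the solutions is bounded in terms of $p$, $\gamma$ and the $\Lambda^\sigma$ norm of the data only.
\end{theorem}

\begin{proof}
As the norms are defined along segments, it suffices to prove the last claim. It follows from Proposition~\ref{prop:omega}, Lemma~\ref{lem:absorb} and (Z1), once the solutions are bounded in $\Lambda^{\tau'}$ for some $\tau'>\sigma-\eta$. If $\sigma<1+\eta$, \eqref{eq:lip} provides this with $\tau'=1$. Otherwise, it is provided by the claim itself with $\gamma-\eta/2>p$ in place of $\gamma$. As $\eta$ depends only on $p$, we conclude by a finite induction.
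\end{proof}

\begin{corollary}
For $\gamma>p$ and every $t$, the flow $a\mapsto y_t$ is a bijection of $\uV$. It is locally of class $\Lambda^\sigma$, and so is its inverse.
\end{corollary}

\begin{proof}
By uniqueness and \eqref{eq:comp}, it suffices to treat a short time interval. Call the flow $\psi$. By translation invariance, the constant in \eqref{eq:lip} does not depend on $a$. So $\psi-\mathrm{Id}$ is $1/2$-Lipschitz on a short interval, and $\psi$ is a bi-Lipschitz bijection. If $u$ is the restriction of $\psi^{-1}$ to a segment, then $\dD\psi(u)\Delta_h^mu=-\cN(\psi,u)$. Repeated use of Lemma~\ref{lem:chain} raises the regularity of $u$ from $1$ to $\sigma$.
\end{proof}

We now return to the setting of \cite{CL}. For $2\leq p<3$ and a fixed rough path $\bx$, let $\uP\uW$ be the Banach space of controlled paths of M.~Gubinelli \cite{gubinelli}. These are the pairs $(z,z^\dag)$ with $z^\dag\in\uC_p(L(\uU,\uW))$ such that $z^\sharp_{s,t}:=z_{s,t}-z_s^\dag\bx^1_{s,t}$ belongs to $\uA_{p/2}(\uW)$.

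\begin{corollary}\label{cor:crp}
Let $\gamma>p$. The following maps are of class $\Lambda^\sigma$ on bounded sets.
\begin{enumerate}[label={\normalfont\Roman*)},noitemsep]
\item For $p<2$, the map which sends $(a,f,x,b)\in\uV\times\Lambda^\gamma\times\uC_p(\uU)\times\uC_p(\uV)$ to the solution in $\uC_p(\uV)$ of $y_t=a+\int_0^tf(y)\vd x+b_{0,t}$.
\item For $2\leq p<3$, the map which sends $(a,b,f,z)\in\uV\times L(\uW,\uV)\times\Lambda^\gamma\times\uP\uW$ to the solution in $\uP\uV$ of $y_t=a+\int_0^tf(y)\vd z+bz_{0,t}$, $y^\dag=(f(y)+b)z^\dag$.
\end{enumerate}
\end{corollary}

\begin{proof}
For I), use the driver $(x,b)$ and the vector field $(f,\mathrm{Id})$. For II), absorb $b$ in $f$. By \cite{gubinelli}, $z$ lifts to a rough path $\bz$ whose second level is a continuous quadratic function of $z$, with $\bz^2_{s,t}=(z_s^\dag\otimes z_s^\dag)\bx^2_{s,t}+O(\omega_{s,t}^{3/p})$. The local expansion of the rough integral identifies $y$ with the solution driven by $\bz$. Theorem~\ref{thm:main} applies to it, and to its remainder $\ys$ relative to $\bz$. It remains to write
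\begin{gather*}
y_{s,t}-y^\dag_s\bx^1_{s,t}=\ys_{s,t}+f(y_s)z^\sharp_{s,t},\\
y^\dag_{s,t}=\Big(\int_0^1\dD f(y_s+\theta y_{s,t})y_{s,t}\vd\theta\Big)z^\dag_t+f(y_s)z^\dag_{s,t}.
\end{gather*}
Since $\gamma-1\geq\sigma$, these are $\Lambda^\sigma$ functions of the parameters, with norms $O(\omega_{s,t}^{2/p})$ and $O(\omega_{s,t}^{1/p})$.
\end{proof}

\begin{remark}
The bounds do not depend on $\omega$, so that a different control may be used on each segment of parameters. Taking the sum of the $p$-variation controls of the two endpoints of the segment, we see that Corollary~\ref{cor:crp}~I) also holds for the usual $p$-variation norms, which is the setting of \cite{LL}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Optimality}

As in the examples of \cite{davie}, we make the vector field resonate with the oscillations of the driver. To reach the endpoint, the driver has to oscillate at all scales at once. In this section the spaces are finite dimensional, and rough paths are weakly geometric and $1/p$-Hölder continuous.

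Let $p>1$ and let $L$ be a large integer. Set $r_j:=L^{-j}$, and let $n_j$ be the largest power of $2$ not exceeding $L^{jp}$. A \emph{$j$-cell} is an interval $[k/n_j,(k+1)/n_j)$ with $k$ an integer.

\begin{lemma}\label{lem:path}
For every sequence $(c_j)_{j\geq0}$ in $[-1,1]$, there is a rough path $\bx$ above a $1$-periodic path $(x^{(1)},x^{(2)})$ in $\RR^2$, starting from $0$, with the following properties. The path $x^{(1)}$ does not depend on $(c_j)$, and $x^{(1)}_{k/n_j}\in r_j\ZZ$. For every smooth $F$ and every $i$-cell $[s,t)$,
\begin{equation}\label{eq:loops}
\int_s^tF(x^{(1)})\vd x^{(2)}=F(x^{(1)}_s)x^{(2)}_{s,t}+\sum_{j\geq i}c_jr_{j+1}\sum_{k/n_j\in[s,t)}\Delta^N_{r_{j+1}}F\big(x^{(1)}_{k/n_j}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $e_1$ be the horizontal step $(r,0)$ and $e_2$ the vertical step $(0,cr)$. Define paths by $\ell_0:=e_2$ and $\ell_{k+1}:=e_1\ell_ke_1^{-1}\ell_k^{-1}$. By induction, the integral of $F(x^{(1)})\vd x^{(2)}$ along $\ell_k$, started at abscissa $u$, is $cr\Delta_r^kF(u)$. As $\ell_N$ is a commutator of length $N+1$, it is a loop whose signature is trivial up to level $N$.

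We build paths $X_j$ which are linear on the $j$-cells. Each step of $X_j$ is either horizontal of length $r_j$ or vertical of length at most $r_j$. Let $X_0:=0$. To obtain $X_{j+1}$, replace each step of $X_j$ by the loop $\ell_N$ with $r=r_{j+1}$ and $c=c_j$, followed by the old step cut into $L$ equal parts, followed by steps of length zero. There is enough room for large $L$, as $n_{j+1}/n_j\geq L^p/2$ and $p>1$.

For $j\geq i$, the signature of $X_j$ on an $i$-cell is, up to level $N$, that of a segment of length at most $r_i\leq n_i^{-1/p}$. Any interval is, up to two pieces of steps of $X_j$, a union of at most $4L^p$ cells of each generation $i\leq j$, none longer than the interval. Hence the lifts of the $X_j$ are bounded in $1/p$-Hölder norm on $[0,1]$. They are eventually constant at each point $k/n_i$, so they converge uniformly to a rough path $\bx$. By interpolation, they converge in $p'$-variation for $p'>p$, and the integrals of smooth forms converge \cite{FV}. Adding up the contributions of the loops gives \eqref{eq:loops}.
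\end{proof}

Until further notice, $c_j=1$ for all $j$. Fix a smooth $1$-periodic function $\chi$ with $\chi(0)=0$ and $\chi^{(N)}(0)=1$, and set $\chi_i(u):=\chi(u/r_i)$. Apply \eqref{eq:loops} to $\chi_i$. The first term vanishes. The term $j=i$ is $r_iL^{-N-1}(1+O(1/L))$. A term $j>i$ is at most $2\norm{\chi^{(N)}}_\infty r_iL^{-N-1}L^{-2\eta(j-i)}$ in absolute value. We may thus fix $L>N$ so large that, for every $i$-cell $I$,
\begin{equation}\label{eq:cell}
\tfrac12L^{-N-1}r_i\leq\int_I\chi_i(x^{(1)})\vd x^{(2)}\leq2L^{-N-1}r_i.
\end{equation}
In particular, $Z_i:=\int_0^1\chi_i(x^{(1)})\vd x^{(2)}$ is comparable to $r_i^{1-p}$.

Consider first the system
\begin{equation}\label{eq:shear}
\mathrm{d}z=0,\qquad\mathrm{d}u=\mathrm{d}x^{(1)},\qquad\mathrm{d}v=F(z,u)\vd x^{(2)},\qquad(z_0,u_0,v_0)=(a,0,0)\in\RR^n\times\RR^2.
\end{equation}

\begin{theorem}\label{thm:onto}
For every $p\geq1$, there is a rough path in $\RR^2$ with the following property. For all $\gamma>p$, $n\geq1$ and $g\in\Lambda^{\gamma-p+1}(\RR^n,\RR)$, there is $F\in\Lambda^\gamma(\RR^{n+1},\RR)$ such that the solution of \eqref{eq:shear} satisfies $v_1=g(a)$ for every $a$.
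\end{theorem}

\begin{proof}
For $p=1$, take $x_t=(0,t)$ and $F=g$. For $p>1$, write $g=\sum g_i$ as in (Z3), with $m>\gamma$, and set
\begin{equation*}
F(z,u):=\sum_{i\geq0}g_i(z)\chi_i(u)/Z_i.
\end{equation*}
The derivatives of order $k\leq m$ of the $i$-th term are $O(r_i^{\gamma-k})$. Hence $F\in\Lambda^\gamma$, and the series converges in $\Lambda^p$. For a partial sum, $v_1$ is the corresponding partial sum of $\sum g_i(a)$. We pass to the limit by Theorem~\ref{thm:critical}.
\end{proof}

For ordinary differential equations with log-Lipschitz coefficients, the exponential decay of the Hölder exponent is well known \cite{BC}. It also occurs here, although the vector field is then much smoother.

\begin{theorem}\label{thm:decay}
Let $p\geq1$ and consider the rough path of Theorem~\ref{thm:onto}.
\begin{enumerate}[label={\normalfont\Roman*)},noitemsep]
\item There are a vector field on $\RR^2$ of class $\Lambda^p$, a constant $c>0$ and non-zero points $a_n\to0$ such that, for every $t\geq0$ and all large $n$, $|y_t(a_n)-y_t(0)|\geq c|a_n|^{\exp(-ct)}$.
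\item There is a vector field on $\RR^2$, of class $\Lambda^\gamma$ for every $\gamma<p$, for which uniqueness fails.
\end{enumerate}
\end{theorem}

\begin{proof}
For $p=1$, use $\dot z=z\log(1/|z|)$ and $\dot z=z\log^2|z|$ near $0$. Let $p>1$. Fix a smooth $\psi$ which equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. Let $w_i:=1$ for I) and $w_i:=i+1$ for II). Consider
\begin{equation*}
\mathrm{d}z=F(z,u)\vd x^{(2)},\qquad\mathrm{d}u=\mathrm{d}x^{(1)},\qquad F(z,u):=z\sum_{i\geq0}w_i\psi(z/r_i)\chi_i(u)/Z_i,
\end{equation*}
with $u_0=0$. By (Z3), $F$ has the required regularity. It is smooth for $z\neq0$, and $z\equiv0$ is a solution.

We use the following facts from \cite[Chapter~10]{FV}, which hold for vector fields of regularity greater than $p-1$. From each point there starts a solution which lifts, jointly with the driver, to a weakly geometric $1/p$-Hölder rough path, and for which $|R_{s,t}|\leq C(t-s)^\theta$ with $\theta>1$. On intervals of length $1$, these bounds do not depend on the starting point. We work with such solutions. While $z>0$, the change of variables formula gives
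\begin{equation*}
\log\frac{z_t}{z_s}=\sum_iw_iB_i,\qquad B_i:=\frac1{Z_i}\int_s^t\psi(z/r_i)\chi_i(x^{(1)})\vd x^{(2)}.
\end{equation*}
Rescale space by $r_i$ and time by $r_i^p$. This preserves the Hölder norm of the lift and turns the integrand into a fixed smooth form. So the integral over an interval of length at most $1/n_i$ is $O(r_i)$, and $|B_i|\leq C(t-s+r_i^p)$. If $z\leq r_i$ on $[s,t]$, then \eqref{eq:cell} gives $B_i\geq c(t-s)-Cr_i^p$. If $z\geq r_{i-1}$ on $[s,t]$, then $B_i=0$.

Consequently, if $r_{j+K}\leq z\leq r_j$ on $[s,t]$, then
\begin{equation*}
\log\frac{z_t}{z_s}\geq\Big(c\sum_{i\leq j}w_i-C\sum_{j<i\leq j+K}w_i\Big)(t-s)-C_1,
\end{equation*}
where $C_1:=C\sum_iw_ir_i^p$ does not depend on $K$. Fix $K$ with $(K-1)\log L>C_1$. For $j\geq j_0$, the bracket is at least $c'jw_j$. It follows that, once at level $r_{j+1}$ or above, $z$ never falls to $r_{j+K}$, and that it goes from $r_{j+1}$ to $r_j$ within a time $C/(jw_j)$.

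Start from $z_0=r_n$. In case I), $z$ reaches $r_j$ by time $C_2\log(n/j)$, for $j_0\leq j\leq n$. With $j=\lceil ne^{-t/C_2}\rceil$, we get $z_t\geq r_{j+K}\geq L^{-K-1}z_0^{\exp(-t/C_2)}$ for large $n$. In case II), the crossing times are summable, so that $z_1\geq r_{j+K}$ for a fixed $j$ and all large $n$. By the Arzelà--Ascoli theorem, a subsequence converges to a solution with $z_0=0$ and $z_1>0$.
\end{proof}

When $\gamma$ is an integer, $\Lambda^\gamma$ is larger than the space $\cC_b^\gamma$ of maps with $\gamma$ bounded continuous derivatives. One could hope for a better conclusion in the smaller space. For $p=1$, the flow is indeed of class $\cC^\gamma$. This has no analogue for $p>1$.

\begin{proposition}\label{prop:integer}
Let $\gamma$ be an integer.
\begin{enumerate}[label={\normalfont\Roman*)},noitemsep]
\item If $\gamma>p>1$, there are a rough path and $F\in\cC^\gamma_b(\RR^2)$ such that the map $a\mapsto v_1$ in \eqref{eq:shear} is not locally of class $\Lambda^{\tau}$ for any $\tau>\sigma$.
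\item If $p\geq2$ is an integer and $\gamma\geq p$, there are a rough path and $F\in\cC^\gamma_b(\RR^2)$ such that $a\mapsto v_1$ is not of class $\cC^{\sigma-1,1}$ near $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
I) In the proof of Theorem~\ref{thm:onto}, take $g_i(a)=(i+1)^{-2}r_i^\sigma\cos(a/r_i)$. The series for $F$ converges in $\cC_b^\gamma$. The Fourier coefficients of $g$ show that $g\notin\Lambda^\tau$.

\smallskip\noindent II) Here $p=N$, and we let $(c_j)$ vary in Lemma~\ref{lem:path}. Set
\begin{equation*}
T_j(G):=r_{j+1}\sum_{0\leq k<n_j}\Delta^N_{r_{j+1}}G\big(x^{(1)}_{k/n_j}\big).
\end{equation*}
Since $N\geq2$, we have $\Delta_r^NG(u)=r^{N-1}\int G^{(N-1)}(u+rz)W(z)\vd z$, where $W$ is a non-zero bounded function supported in $[0,N]$, namely a difference of two B-splines. Hence $T_j(G)=\int G^{(N-1)}W_j$, where $W_j$ is a sum of $n_j$ translates of one function. As $x^{(1)}_{k/n_j}\in r_j\ZZ$ and $L>N$, two of these translates either coincide or have disjoint supports. So $\norm{W_j}_{L^1}=n_jr_{j+1}^N\norm{W}_{L^1}$ is bounded above and away from zero. All the $W_j$ are supported in one compact interval.

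For $G\in\cC_b^{N-1}(\RR)$, let $G_a(u):=\int G(u+az)\varphi(z)\vd z$, where $\varphi$ is a smooth, compactly supported probability density. This is a $\cC^{N-1}_b$ function of $(a,u)$, which is smooth for $a\neq0$. For $k\geq1$, its derivatives of order $N-1+k$ are $a^{-k}$ times an integral of $G^{(N-1)}(u+az)$ against a kernel of mean zero. They are thus $O(|a|^{-k})$, and $o(|a|^{-k})$ locally uniformly in $u$. With $\psi$ as above, the Leibniz formula shows that $F(a,u):=\psi(a)a^\sigma G_a(u)$ belongs to $\cC_b^\gamma$. By \eqref{eq:loops}, for $0<|a|\leq1$,
\begin{equation*}
v_1=a^\sigma\Phi_a(c,G),\qquad\Phi_a(c,G):=\sum_jc_jT_j(G_a).
\end{equation*}
As $|T_j(G_a)|\leq C\norm{G}_{\cC_b^{N-1}}\min\{1,r_j/|a|\}$, $\Phi_a$ is a bilinear form on $\ell^\infty\times\cC_b^{N-1}$ of norm $O(\log(2/|a|))$.

Suppose that $a\mapsto v_1$ is of class $\cC^{\sigma-1,1}$ near $0$ for all $c$ and $G$. Since $v_1=o(|a|^{\sigma-1})$, the Taylor formula gives $v_1=O(|a|^\sigma)$. The forms $\Phi_a$ are then pointwise bounded, hence uniformly bounded by the Banach--Steinhaus theorem. Letting $a\to0$ with $c$ finitely supported, we get $\norm{\sum_{j<n}\pm W_j}_{L^1}\leq C$ for all $n$ and all signs. But by the inequalities of Khintchine and Minkowski, the average of this norm over the signs is at least a constant times
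\begin{equation*}
\int\Big(\sum_{j<n}W_j^2\Big)^{1/2}\geq\Big(\sum_{j<n}\norm{W_j}_{L^1}^2\Big)^{1/2},
\end{equation*}
which tends to infinity. This is a contradiction.
\end{proof}

\begin{remark}
Theorems~\ref{thm:critical} to~\ref{thm:decay} settle the question in the scale $\Lambda^\gamma$. For an integer $\gamma$ and the smaller space $\cC^\gamma_b$, Proposition~\ref{prop:integer} rules out the natural improvements, but we do not determine the exact modulus of continuity.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
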